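\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof. }}

\title{The exact chromatic number of $\ell$-holed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph \emph{$\ell$-holed} if it has no hole of length other than $\ell$. For odd $\ell\ge7$, Wang and Wu proved that such a graph $G$ satisfies $\chi(G)\le\lceil\frac{\ell}{\ell-1}\omega(G)\rceil$. We determine the chromatic number of every such graph: $\chi(G)=\lceil\chi_f(G)\rceil$. We also show that $\chi(G)\le\lceil(1+c_\ell)\omega(G)\rceil$ unless $\chi(G)$ is forced by one blown-up hole together with a clique complete to it. Here $c_\ell=\frac{8}{9\ell-9}$ for $\ell\equiv1\pmod4$ and $c_\ell=\frac{8}{9\ell-15}$ for $\ell\equiv3\pmod4$. These constants are best possible, and the bound of Wang and Wu follows.
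\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\chi(G)$ for the chromatic number and $\omega(G)$ for the clique number of $G$. A \emph{fractional coloring} gives nonnegative weights to the stable sets of $G$ so that the sets containing any given vertex have total weight $1$. The least possible sum of all the weights is the \emph{fractional chromatic number} $\chi_f(G)$, and $\omega(G)\le\chi_f(G)\le\chi(G)$. Following Gy\'arf\'as \cite{g}, a class of graphs is \emph{$\chi$-bounded} if $\chi$ is bounded on it by a function of $\omega$, called a \emph{binding function}. See \cite{ss} for a survey.

A \emph{hole} is an induced cycle with at least four vertices. Chudnovsky and Seymour \cite{cs} showed that every even-hole-free graph has a vertex whose neighborhood is covered by two cliques, so $2\omega-1$ is a binding function for this class. Optimal binding functions are known for some subclasses. The bound $\lceil\frac54\omega\rceil$ was proved by Chen, Xu and Xu \cite{cxx} for (cap, even hole)-free graphs, and by Huang, Zhou and Chang \cite{hzc} for ($P_7$, even hole)-free graphs. Liu, Sun and Wang \cite{lsw} and Deng and Zhu \cite{dz} obtained $\lceil\frac{2q+1}{2q}\omega\rceil$ for (cap, even hole)-free graphs with no hole shorter than $2q+1$.

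The chromatic number itself is known in fewer cases. An \emph{$\ell$-hyperhole} is obtained from a hole of length $\ell$ by substituting a nonempty clique for each vertex. Maffray, Penev and Vu\v{s}kovi\'c \cite{mpv} proved that the chromatic number of a ring (see Section 4) is attained by one of its hyperholes, which gives $\chi=\lceil\chi_f\rceil$ for rings. Benchetrit \cite{b} proved the same equality, with vertex weights, for $h$-perfect line graphs and $t$-perfect claw-free graphs.

A graph is \emph{$\ell$-holed} if each of its holes has length $\ell$. For $\ell\ge7$, the structure of these graphs was found by Cook et al.\ \cite{cook}. They are perfect when $\ell$ is even. For odd $\ell$, the best result we know of is due to Wang and Wu.

\begin{theorem}[\cite{ww}]\label{ww}
If $\ell\ge7$ is odd and $G$ is $\ell$-holed, then $\chi(G)\le\lceil\frac{\ell}{\ell-1}\omega(G)\rceil$.
\end{theorem}

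Hyperholes attain this bound, so it cannot be lowered as a function of $\omega$ alone. We strengthen it in two ways. The first replaces the bound by the exact value.

\begin{theorem}\label{exact}
If $\ell\ge7$ is odd and $G$ is $\ell$-holed, then $\chi(G)=\lceil\chi_f(G)\rceil$.
\end{theorem}

The second shows that, for $\ell\ge 9$, only hyperholes can bring $\chi$ close to the bound. Let $\rho(G)$ be the maximum of
\[
|Z|+\Big\lceil\frac{2|V(H)|}{\ell-1}\Big\rceil
\]
over all induced $\ell$-hyperholes $H$ of $G$ and all cliques $Z$, possibly empty, that are complete to $H$. If $G$ has no hole, put $\rho(G)=0$. A stable set of $H$ has at most $(\ell-1)/2$ vertices, so $\rho(G)\le\chi(G)$. Define
\[
c_\ell=\frac{8}{9\ell-9}\ \text{ if }\ell\equiv1\pmod4,\qquad c_\ell=\frac{8}{9\ell-15}\ \text{ if }\ell\equiv3\pmod4.
\]

\begin{theorem}\label{stab}
If $\ell\ge7$ is odd and $G$ is $\ell$-holed, then $\chi(G)=\rho(G)$ or $\chi(G)\le\lceil(1+c_\ell)\omega(G)\rceil$.
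\end{theorem}

We have $c_7=\frac16$, and $c_\ell<\frac1{\ell-1}$ for $\ell\ge9$. Also $2|V(H)|\le\ell(\omega(G)-|Z|)$ for $H$ and $Z$ as above, so $\rho(G)\le\lceil\frac{\ell}{\ell-1}\omega(G)\rceil$. Thus Theorem \ref{stab} contains Theorem \ref{ww}, which is not used in our proofs. The constant $c_\ell$ is sharp for every $\ell$, as blow-ups of pyramids show (Example \ref{ex}).

Substituting cliques for vertices keeps a graph $\ell$-holed, so Theorem \ref{exact} also holds for weighted colorings. It gives King's local form of Reed's conjecture for this class as well. Let $\omega(v)$ be the size of a largest clique containing $v$. McDiarmid showed that every graph satisfies $\chi_f(G)\le\max_v\frac12(\deg(v)+1+\omega(v))$; see \cite[Section 2.2]{king}. Hence we have the following.

\begin{corollary}
If $\ell\ge7$ is odd and $G$ is $\ell$-holed, then $\chi(G)\le\max_v\lceil\frac12(\deg(v)+1+\omega(v))\rceil$.
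\end{corollary}

Here is an outline of the proof. By \cite{cook} and \cite{mpv}, the main case is a blow-up of an $\ell$-framework, which consists of two trees joined by chains of cliques. We replace each chain by a numerical condition on the colors at its two ends. For $\ell\equiv3\pmod4$, meeting these conditions amounts to coloring a chordal graph. For $\ell\equiv1\pmod4$, it amounts to finding a bipartite matching. So if no coloring exists, we obtain a large clique or a violation of Hall's condition, and either one also rules out a fractional coloring. An obstruction that involves two chains yields a hyperhole, and one that involves more chains forces the number of colors below $(1+c_\ell)\omega$.

Section 2 describes the structure that we need. Section 3 deals with a single chain, and Section 4 with blow-ups of a cycle. Section 5 treats frameworks and finishes the proofs of Theorems \ref{exact} and \ref{stab}.

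\section{Preliminary}

Throughout, $\ell=2n+1$ and $s=\lfloor n/2\rfloor$. Thus $c_\ell=\frac{2}{9s+3}$ if $n$ is odd, and $c_\ell=\frac{2}{9s}$ if $n$ is even. We write $[N]=\{1,\dots,N\}$, and $c(X)$ for the set of colors that a coloring $c$ uses on $X$. If $\chi_f(G)\le N$, then $G$ has a fractional coloring of total weight exactly $N$, since the empty set may be given weight.

An \emph{ordered clique} is a clique with a linear order. Its initial segments include the empty set. Two disjoint ordered cliques \emph{obey their orderings} if the neighbors of each vertex of either one form an initial segment of the other. A \emph{chain} is a sequence $(X_0,\dots,X_n)$ of disjoint ordered cliques in which consecutive terms obey their orderings and all other pairs of terms are anticomplete. A \emph{blow-up of an $\ell$-cycle} is a graph partitioned into $\ell$ nonempty ordered cliques that satisfy the same conditions cyclically.

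\begin{lemma}[\cite{cook}]\label{cook}
Let $\ell\ge7$, and let $G$ be a nonnull $\ell$-holed graph with no clique cutset and no universal vertex. Then $G$ is a blow-up of an $\ell$-cycle or a blow-up of an $\ell$-framework.
\end{lemma}

We need only some features of the second outcome, and we collect them in a definition. A \emph{stem} of a rooted tree is the vertex set of a path starting at the root, ordered from the root.

\begin{definition}
A graph $G$ is an \emph{$\ell$-frame} if it has the following structure.
\begin{enumerate}[(F1)]
\item There are two disjoint, anticomplete sets $T,S\subseteq V(G)$, each the vertex set of a rooted tree. Two vertices of the same tree are adjacent in $G$ exactly when one is an ancestor of the other. Each tree has a distinguished stem, $\Sigma_T$ or $\Sigma_S$, called its \emph{spine}.
\item There are chains $(X_{i,0},\dots,X_{i,n})$ for $i\in[k]$. The clique $U_i=X_{i,0}$ is a stem of one tree. The clique $B_i=X_{i,n}$ is a nonempty subset of the spine of the other tree, and its vertices have the same closed neighborhood in $G[T\cup S]$. The sets $B_i$ are pairwise disjoint. Chain $i$ has type \emph{upper} if $U_i\subseteq T$, and type \emph{lower} otherwise.
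\item The cliques $X_{i,t}$ with $1\le t\le n-1$ partition $V(G)\setminus(T\cup S)$, and their vertices have no neighbors outside their own chain.
\item If chains $i<j$ have different types, then $B_i\subseteq U_j$, $B_i$ is complete to $X_{j,1}$, and $B_j\cap U_i=\emptyset$.
\end{enumerate}
\end{definition}

Note that this definition is symmetric in $T$ and $S$.

\begin{lemma}\label{frame}
For odd $\ell\ge7$, every blow-up of an $\ell$-framework is an $\ell$-frame.
\end{lemma}

\pf We use the notation of \cite[Section 1]{cook}. The framework has two arborescences. The first has a directed path from its apex through $a_0,\dots,a_m$, and $a_{m+1},\dots,a_k$ are leaves of it. The second has a directed path from its apex through $b_k,\dots,b_{m+1}$, and $b_1,\dots,b_m$ are leaves of it. A path of length $n-1$ joins $a_i$ to $b_i$ for each $i\in[k]$. In the blow-up, each vertex $t$ becomes an ordered clique $W_t$.

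Delete the leaves just listed, and replace each remaining tree vertex $t$ by a path on $W_t$, attaching the children of $t$ to its last vertex. This gives $T$ and $S$. The spines come from the paths from $a_0$ to $a_m$ and from $b_k$ to $b_{m+1}$. For $i>m$, let $U_i$ be the stem formed by the cliques of the proper ancestors of $a_i$, and follow it by the $n$ cliques on the path from $a_i$ to $b_i$. This is an upper chain with $B_i=W_{b_i}$. Symmetrically, each $j\in[m]$ gives a lower chain with $B_j=W_{a_j}$. Now (F1)--(F3) are part of the definition of a blow-up.

For $1\le j\le m<i$, either $a_j$ is an ancestor of $a_i$ or $b_i$ is an ancestor of $b_j$, and not both \cite[1.1]{cook}. In the first case $W_{a_j}$ is complete to $W_{a_i}$, and in the second $W_{b_i}$ is complete to $W_{b_j}$. The set $L(i)$ of those $j$ for which the first case holds is an initial segment of $1,\dots,m$. It grows as $i$ decreases, because the ancestors of $b_j$ among $b_k,\dots,b_{m+1}$ form an initial segment of that list. So we can merge the lists $1,\dots,m$ and $k,\dots,m+1$ in such a way that the lower chains preceding $i$ are exactly those in $L(i)$. Renumbering in this order gives (F4). \qed

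\section{Coloring of chains}

In this section $n$ is any positive integer and $s=\lfloor n/2\rfloor$. Fix a chain $(X_0,\dots,X_n)$ in a graph $G$ and an integer $N\ge\omega=\omega(G)$, and put $\lambda=s(N-\omega)$.

\begin{definition}
Let $P$ be an initial segment of $X_0$. Let $\mu(P)$ be the maximum of $|Z_1|+\dots+|Z_n|$ over all sets $Z_t\subseteq X_t$, possibly empty, such that consecutive terms of $P,Z_1,\dots,Z_n$ are complete to each other. The \emph{demand} of $P$ is
\[
d(P)=\mu(P)-sN\ \text{ if $n$ is odd},\qquad d(P)=|P|+\mu(P)-sN\ \text{ if $n$ is even}.
\]
A stable set \emph{serves} $P$ if it meets $X_n$, and it misses $P$ when $n$ is odd and meets $P$ when $n$ is even.
\end{definition}

Note that $\mu(P)$ does not increase as $P$ grows.

\begin{lemma}\label{demand}
Let $P$ be an initial segment of $X_0$.
\begin{enumerate}[(1)]
\item If $n$ is odd, then $d(P)+\lambda\le\min\{|X_n|,\omega-|P|\}$. If $n$ is even, then $d(P)+\lambda\le\min\{|X_n|,|P|\}$.
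\item In a fractional coloring of $G$ of total weight $N$, the stable sets that serve $P$ have total weight at least $d(P)$.
\end{enumerate}
\end{lemma}

\pf Let $Z_1,\dots,Z_n$ attain $\mu(P)$, and put $Z_0=P$. Two consecutive sets $Z_t$ have at most $\omega$ vertices in total. For odd $n$, grouping consecutive sets in pairs gives $\mu(P)\le s\omega+|X_n|$ and $|P|+\mu(P)\le(s+1)\omega$. For even $n$, it gives $|P|+\mu(P)\le s\omega+|X_n|$ and $\mu(P)\le s\omega$. This proves (1).

Let $Z=Z_1\cup\dots\cup Z_n$ if $n$ is odd, and $Z=Z_0\cup\dots\cup Z_n$ if $n$ is even. Then $|Z|=d(P)+sN$, and $Z$ is the union of $2s+1$ consecutive sets $Z_t$. A stable set has at most $s+1$ vertices in $Z$. If it has $s+1$, then it meets the first and the last of these sets, so it serves $P$. Summing over the fractional coloring gives (2). \qed

The next lemma shows that these necessary conditions are sufficient. Related extension lemmas for paths of cliques appear in \cite[Lemma 5.2]{ww} and in \cite{dz}. We need an exact version that handles all initial segments at once.

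\begin{lemma}\label{extend}
Let $c:X_0\to[N]$ be a proper coloring, and let $C\subseteq[N]$ with $|C|=|X_n|$. Suppose that every initial segment $P$ of $X_0$ satisfies
\begin{equation}\label{cond}
|C\setminus c(P)|\ge d(P)\ \text{ if $n$ is odd},\qquad |C\cap c(P)|\ge d(P)\ \text{ if $n$ is even}.
\end{equation}
Then $c$ extends to a proper $N$-coloring of the chain with $c(X_n)=C$.
\end{lemma}

\pf We use induction on $n$. Call a color \emph{preferred} if it is in $C$ when $n$ is odd, and outside $C$ when $n$ is even. Color the vertices of $X_1$ in order, using a preferred color whenever one is available. If $P$ is the set of neighbors in $X_0$ of the $r$th vertex, then $P$ and the first $r$ vertices form a clique. Hence some color is always available. If $n=1$, then $|C\setminus c(P)|\ge\mu(P)\ge r$, so a color of $C$ is always available and we are done.

Let $n\ge2$, and let $\mu'$ and $d'$ refer to the chain $(X_1,\dots,X_n)$. It suffices to check (\ref{cond}) for this chain and each initial segment $Q$ of $X_1$. Suppose first that all vertices of $Q$ have preferred colors. Then $|C\cap c(Q)|=|Q|$ for odd $n$, and $|C\setminus c(Q)|=|X_n|$ for even $n$. In both cases Lemma \ref{demand}(1) gives the claim.

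Otherwise, let $R$ be the initial segment that ends at the last vertex of $Q$ whose color is not preferred. Let $P$ be the set of neighbors of that vertex in $X_0$. Every preferred color occurs on the clique $P\cup R$, and
\[
\mu(P)\ge|R|+\mu'(R)\ge|R|+\mu'(Q).
\]
If $n$ is odd, then
\[
|C\cap c(Q)|\ge|C\setminus c(P)|+|Q|-|R|\ge|Q|+\mu'(Q)-sN=d'(Q).
\]
If $n$ is even, then the $N-|P|-|R|$ colors missing from $P\cup R$ all lie in $C$. Therefore
\[
|C\setminus c(Q)|=|C\setminus c(R)|=N-|P|-|R|+|C\cap c(P)|\ge\mu'(Q)-(s-1)N=d'(Q).
\]
The induction hypothesis completes the proof. \qed

\section{Coloring of blow-ups of an $\ell$-cycle}

An \emph{$\ell$-ring} is a blow-up of an $\ell$-cycle in which the first vertex of each clique is complete to the two neighboring cliques. This case is already known.

\begin{lemma}[{\cite[Corollary 1.3]{mpv}}]\label{mpv}
If $G$ is an $\ell$-ring, then $\chi(G)$ is the maximum of $\omega(G)$ and the numbers $\lceil|V(H)|/n\rceil$, where $H$ ranges over the induced $\ell$-hyperholes of $G$.
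\end{lemma}

\begin{lemma}\label{cycle}
Let $G$ be a blow-up of an $\ell$-cycle with no clique cutset. Then $\chi(G)=\lceil\chi_f(G)\rceil$ and $\chi(G)\le\max\{\rho(G),\omega(G)\}$.
\end{lemma}

\pf Suppose the last vertex of one of the cliques has no neighbor in one of the two neighboring cliques. Then its neighborhood is a clique cutset, a contradiction. So $G$ is an $\ell$-ring. Every induced $\ell$-hyperhole $H$ satisfies $|V(H)|/n\le\chi_f(G)$, and Lemma \ref{mpv} gives both statements. \qed

\section{Coloring of blow-ups of $\ell$-frameworks}

The main work is to prove the following.

\begin{lemma}\label{main}
Let $G$ be an $\ell$-frame and let $N\ge\omega(G)$ be an integer. If $G$ is not $N$-colorable, then both of the following hold.
\begin{enumerate}[(1)]
\item $\chi_f(G)>N$.
\item $G$ has an induced $\ell$-hyperhole with more than $nN$ vertices, or $N<(1+c_\ell)\omega(G)$.
\end{enumerate}
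\end{lemma}

Fix such $G$ and $N$. Put $\omega=\omega(G)$, $\delta=N-\omega$ and $\lambda=s\delta$. Let $\mu_i$ and $d_i$ be the functions of Section 3 for chain $i$. An initial segment of $U_i$ is \emph{admissible} if it contains $B_h$ for every chain $h<i$ of the other type. By (F4), $U_i$ itself is admissible. An $N$-coloring $c$ of $G[T\cup S]$ is \emph{good} if, for every chain $i$ and every admissible segment $P$ of $U_i$, condition (\ref{cond}) holds with $C=c(B_i)$ and $d=d_i$.

\begin{lemma}\label{good}
$G[T\cup S]$ has no good coloring.
\end{lemma}

\pf Suppose that $c$ is good, and fix a chain $i$. The shortest admissible segment $P^0$ of $U_i$ is complete to $X_{i,1}$, by (F4). So every initial segment $P\subseteq P^0$ has $\mu_i(P)=\mu_i(P^0)$, and (\ref{cond}) for $P^0$ implies (\ref{cond}) for $P$. Thus Lemma \ref{extend} applies, and chain $i$ can be colored by keeping the colors on $U_i$ and permuting those on $B_i$.

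Do this for each chain separately, always starting from $c$. By (F2)--(F4), every vertex outside $B_i\cup X_{i,n-1}$ is complete or anticomplete to $B_i$. Hence the permutations create no conflicts, and we obtain an $N$-coloring of $G$, a contradiction. \qed

\begin{lemma}\label{two}
Let $i<j$ be chains, let $P_i\subseteq U_i$ and $P_j\subseteq U_j$ be admissible, and let $Y\subseteq P_i$. Suppose that either the two chains have the same type and $Y\subseteq P_j$, or they have different types and $Y$ is complete to $B_j$. If $|Y|+\mu_i(P_i)+\mu_j(P_j)>nN$, then $G$ has an induced $\ell$-hyperhole with more than $nN$ vertices.
\end{lemma}

\pf Let $Z_1,\dots,Z_n$ attain $\mu_i(P_i)$, and let $Z'_1,\dots,Z'_n$ attain $\mu_j(P_j)$. If the types agree, consider the cyclic sequence $Y,Z_1,\dots,Z_n,Z'_n,\dots,Z'_1$. If they differ, consider $Y,Z_1,\dots,Z_n,Z'_1,\dots,Z'_n$, and note that $Z_n\subseteq B_i\subseteq P_j$. By (F1)--(F4), these $\ell$ cliques are disjoint, consecutive ones are complete to each other, and all other pairs are anticomplete. None of them is empty, since otherwise they would have at most $n\omega\le nN$ vertices in total. \qed

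\subsection{The case $\ell\equiv3\pmod4$}

Here $n=2s+1$. We build a graph $G^*$ from $G[T\cup S]$ as follows. For each chain $i$ and each admissible $P\subseteq U_i$ with $d_i(P)>0$, join the first $d_i(P)$ vertices of $B_i$ to all vertices of $P$. This is possible because $d_i(P)\le|B_i|$.

We say that such a new edge is \emph{owned} by its end in $B_i$. By (F4), each new edge has exactly one owner. The vertices to which a given $u\in B_i$ owns edges form either the empty set or an admissible segment of $U_i$. Every $N$-coloring of $G^*$ is good, so $\chi(G^*)>N$ by Lemma \ref{good}.

\begin{lemma}\label{chordal}
$G^*$ is chordal.
\end{lemma}

\pf Suppose that $G^*$ has a hole. Assume first that the hole has a vertex outside the two spines. Choose such a vertex $v$ as far from its root as possible, say $v\in T$. Each of the two neighbors of $v$ on the hole is an ancestor of $v$, or a vertex of $\Sigma_S$ that owns an edge to $v$. A vertex of the second kind is adjacent to all ancestors of $v$. So the two neighbors are adjacent, a contradiction.

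Hence the hole lies in the union of the cliques $\Sigma_T$ and $\Sigma_S$. It therefore consists of $v,v'\in\Sigma_T$ and $u,u'\in\Sigma_S$, where $uv,u'v'$ are edges and $uv',u'v$ are not. If the owners of $uv$ and $u'v'$ lie in the same spine, then they own edges to two initial segments of the other spine. These segments are nested, so $uv'$ or $u'v$ is an edge. We may thus assume that $u\in B_i$ owns $uv$ and that $v'\in B_j$ owns $u'v'$. By admissibility, $u$ owns an edge to $v'$ if $j<i$, and $v'$ owns an edge to $u$ if $i<j$. This is a contradiction. \qed

\noindent{\it Proof of Lemma \ref{main} for odd $n$.} Chordal graphs are perfect, so $G^*$ has a clique $K$ with $|K|>N$. Since $N\ge\omega$, it meets both trees. Call chain $i$ \emph{active} if some vertex of $K\cap B_i$ owns an edge of $G^*[K]$. Renumber the active chains as $1,\dots,r$, keeping their order. Then $r\ge1$, and by symmetry we may assume that chain $1$ is upper.

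For $i\in[r]$, let $P_i$ be the shortest admissible segment of $U_i$ that contains $K\cap U_i$. By (F4), every edge between $K\cap B_i$ and the nonempty set $K\cap U_i$ is owned by its end in $B_i$. So each vertex of $K\cap B_i$ owns edges to all of $P_i$. As $d_i$ does not increase along $U_i$, this gives $1\le|K\cap B_i|\le d_i(P_i)$.

Let $B_0=K\setminus(B_1\cup\dots\cup B_r)$. No vertex of $B_0$ owns an edge of $G^*[K]$, so $B_0$ lies in one tree. By (F4) it contains $K\cap U_1$, so it is a nonempty subset of $T$. For every active upper chain $i$, the edges between $K\cap B_i$ and $B_0$ are owned by their ends in $B_i$, and hence $B_0\subseteq P_i$. Together with (F2) and admissibility, this gives the following facts.
\begin{enumerate}[(a)]
\item $|B_0|+\sum_{i=1}^r d_i(P_i)>N$.
\item The sets $B_0,\dots,B_r$ are disjoint, and those that lie in the same tree form a clique of $G$.
\item If $0\le h<i\le r$ and $B_h,B_i$ lie in different trees, then $B_h\subseteq P_i$.
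\end{enumerate}

Suppose that $G$ has a fractional coloring of total weight $N$. Let $\mathcal E_0$ be the family of stable sets that meet $B_0$; its weight is $|B_0|$. For $i\in[r]$, let $\mathcal E_i$ be the family of stable sets that meet $B_i$ and miss $P_i$. Its weight is at least $d_i(P_i)$, by Lemma \ref{demand}(2). By (b) and (c), these families are pairwise disjoint, which contradicts (a). This proves (1).

For (2), put $y_0=|B_0|$ and $y_i=d_i(P_i)+\lambda$ for $i\in[r]$, and let $y=y_0+\dots+y_r$. Then $y>N+r\lambda$ by (a). Lemma \ref{demand}(1) gives $y_i\le\min\{|B_i|,\omega-|P_i|\}$ for $i\in[r]$. So by (b) and (c), for each $i\in[r]$ and each of the two trees $A\in\{T,S\}$,
\begin{equation}\label{side}
y_i+\sum_{0\le h<i,\ B_h\subseteq A}y_h\le\omega .
\end{equation}
In particular $y_0+y_1\le\omega$, so $r\ge2$.

\medskip
\textbf{Case 1: $r=2$.} By (a), $|B_0|+\mu_1(P_1)+\mu_2(P_2)>(2s+1)N=nN$. Lemma \ref{two} with $Y=B_0$ gives the required hyperhole.

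\medskip
\textbf{Case 2: $r=3$.} Since $B_0\subseteq T$ and $B_1\subseteq S$, one of $B_0,B_1,B_2$, say $B_a$, lies in a different tree from the other two. By (\ref{side}), $y_a+y_h\le\omega$ for each of the three indices $h\ne a$, and $\sum_{h\ne a}y_h\le\omega$. Adding the first three inequalities to twice the last gives $3y\le5\omega$. Hence $\omega+(3s+1)\delta<\frac53\omega$, that is, $\delta<c_\ell\,\omega$.

\medskip
\textbf{Case 3: $r\ge4$.} Adding the two inequalities (\ref{side}) for $i=r$ gives $y\le2\omega-y_r<2\omega-\lambda$. Hence $(5s+1)\delta<\omega$. Since $s\ge1$, we have $\frac1{5s+1}\le\frac2{9s+3}$, and again $\delta<c_\ell\,\omega$. \qed

\subsection{The case $\ell\equiv1\pmod4$}

Here $n=2s$. The $q$th vertex $u$ of $B_i$ is a \emph{request} if $d_i(P)\ge q$ for some admissible $P\subseteq U_i$. In that case, let $P(u)$ be the shortest such $P$. A request has the type of its chain. Since $d_i(P)\le|B_i|$, an $N$-coloring of $G[T\cup S]$ is good provided that the color of every request $u$ occurs on $P(u)$.

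Split $P(u)$ into the part $\Sigma(u)$ on the spine and the part $O(u)$ off the spine. By (F4) and admissibility, for requests $u,w$ of different types, exactly one of $w\in\Sigma(u)$ and $u\in\Sigma(w)$ holds.

List the requests of each type in nondecreasing order of $|\Sigma(u)|$. For an upper request $u$, the lower requests $w\in\Sigma(u)$ are those with $u\notin\Sigma(w)$. So they form an initial segment of the lower list, and this segment grows as $u$ moves along the upper list. We can therefore merge the two lists into a linear order $\prec$ such that, whenever $w\prec u$,
\begin{equation}\label{order}
\Sigma(w)\subseteq\Sigma(u)\ \text{ if their types agree},\qquad w\in\Sigma(u)\ \text{ if their types differ}.
\end{equation}
Let $\kappa(u)=\min\{|\Sigma(u')|:u'\succeq u\}$, which is nondecreasing in $u$. Regard the positive integers as new objects, called \emph{slots}, and put $L(u)=[\kappa(u)]\cup O(u)$.

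\begin{lemma}\label{sdr}
The sets $L(u)$ have no system of distinct representatives.
\end{lemma}

\pf Suppose they have one, and let $X$ be the set of requests represented by slots. For $u\in X$, at most $\kappa(u)\le|\Sigma(u)|$ members $w$ of $X$ satisfy $w\preceq u$. Go through $X$ in order, and pair each $u$ with a vertex of $\Sigma(u)$ that has not been paired yet. Such a vertex exists, since each earlier pair uses one vertex of each spine. Moreover $u$ itself has not been paired yet, since by (\ref{order}) it lies in no $\Sigma(w)$ with $w\prec u$.

Extend this pairing arbitrarily until the smaller spine is completely paired. Color the spines with $\max\{|\Sigma_T|,|\Sigma_S|\}\le N$ colors so that two vertices have the same color exactly when they are paired.

Call a request $u$ \emph{open} if its color does not occur on $\Sigma(u)$. No member of $X$ is open, so the open requests have distinct representatives $z(u)\in O(u)$. Choose these with the sum of their distances from the roots as small as possible. Then every ancestor of $z(u)$ off the spine is also a representative, since otherwise it could replace $z(u)$.

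Give $z(u)$ the color of $u$. The ancestors of $z(u)$ on the spine form $\Sigma(u)$, where this color does not occur. Its other ancestors have the colors of other requests of the same type, and these requests lie in a common clique with $u$. So the coloring is proper.

No uncolored vertex of $T\cup S$ has a colored descendant, and each has fewer than $N$ proper ancestors. Hence we can finish greedily, working away from the roots. The resulting coloring is good, contrary to Lemma \ref{good}. \qed

\noindent{\it Proof of Lemma \ref{main} for even $n$.} By Lemma \ref{sdr} and Hall's theorem, there is a nonempty set $R$ of requests with $|R|>|\bigcup_{u\in R}L(u)|$. By the definition of $\kappa$, some request $u^*$ satisfies $u\preceq u^*$ for all $u\in R$ and $|\Sigma(u^*)|=\max_{u\in R}\kappa(u)$. By symmetry we may assume that $u^*$ is upper. Put
\[
\Gamma=\Sigma(u^*)\cup\bigcup_{u\in R}O(u),
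\]
so that $|R|>|\Gamma|$.

Call chain $i$ \emph{active} if $B_i$ meets $R$, and renumber the active chains as $1,\dots,r$, keeping their order. Let $P_i=P(u)$, where $u$ is the last vertex of $B_i$ that lies in $R$. Then $P_i$ is admissible and $1\le|R\cap B_i|\le d_i(P_i)$. Using (\ref{order}) and the admissibility of $P(u^*)$, we get the following facts.
\begin{enumerate}[(a)]
\item $\sum_{i=1}^r d_i(P_i)>|\Gamma|$.
\item $P_i\subseteq\Gamma$ for every active upper chain $i$.
\item $B_j\cup(P_j\setminus\Sigma_S)\subseteq\Gamma$ for every active lower chain $j$.
\end{enumerate}

Suppose that $G$ has a fractional coloring of total weight $N$. Let $\mathcal E_i$ be the family of stable sets that meet both $B_i$ and $P_i$. Its weight is at least $d_i(P_i)$, by Lemma \ref{demand}(2). We claim that each stable set $I$ belongs to at most $|I\cap\Gamma|$ of these families.

Since the spines are cliques, $I$ belongs to at most one family of each type. If it belongs to any, then it meets $\Gamma$, by (b) and (c). Suppose that $I\in\mathcal E_i\cap\mathcal E_j$, with $i$ upper and $j$ lower. If $i<j$, then $I$ meets the disjoint subsets $P_i$ and $B_j$ of $\Gamma$. If $j<i$, then $B_i\cap P_j=\emptyset$ and $I$ meets $B_i\subseteq\Sigma_S$. So the vertex of $I$ in $P_j$ is off the spine, and $I$ meets the disjoint subsets $P_j\setminus\Sigma_S$ and $B_j$ of $\Gamma$. This proves the claim. Summing over the fractional coloring gives $\sum_i d_i(P_i)\le|\Gamma|$, contrary to (a). This proves (1).

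For (2), put $y_i=d_i(P_i)+\lambda$ and $E=y_1+\dots+y_r-|\Gamma|$. Then $E>r\lambda\ge0$, and $\lambda<y_i\le\min\{|B_i|,|P_i|\}$ by Lemma \ref{demand}(1). By (b) and (c), $|\Gamma|\ge y_i$ for each $i$. In particular $r\ge2$. We next show that
\begin{equation}\label{first}
E\le\omega-y_h\qquad\text{for }h=1,2.
\end{equation}
In what follows, only active chains are considered.

Suppose that chain $h$ is lower. Then $\Gamma$ contains the following disjoint sets: $P_h\setminus\Sigma_S$, the set $B_j$ for each lower chain $j$, and $P_1$ if chain $1$ is upper. The sets $B_i$ with $i>h$ upper lie in $\Sigma_S\setminus P_h$. Therefore
\[
E\le\sum_{i>h,\ i\text{ upper}}|B_i|-|P_h\setminus\Sigma_S|\le\omega-|P_h|\le\omega-y_h .
\]

Suppose that chain $h$ is upper. Then $\Gamma$ contains the following disjoint sets: $P_h$, the set $B_j$ for each lower chain $j>h$, and $P_1\setminus\Sigma_S$ if chain $1$ is lower. So $E$ is at most the sum of $|B_i|$ over the upper chains $i\ne h$, plus $|P_1\cap\Sigma_S|$ if chain $1$ is lower. The sets counted here are disjoint subsets of $\Sigma_S\setminus B_h$. Hence $E\le\omega-y_h$, and (\ref{first}) is proved.

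\medskip
\textbf{Case 1: $r=2$.} If chain $2$ were lower, then $\Gamma$ would contain $B_2$ and, disjoint from it, $P_1$ or $B_1$. This would give $E\le0$, so chain $2$ is upper. Put $Y=P_1\cap P_2$ if chain $1$ is upper, and $Y=P_1\cap\Sigma_S$ if it is lower. In both cases $|\Gamma|\ge|P_1|+|P_2|-|Y|$. By (a), $|Y|+\mu_1(P_1)+\mu_2(P_2)>2sN=nN$, and Lemma \ref{two} gives the required hyperhole.

\medskip
\textbf{Case 2: $r=3$.} Since $|\Gamma|\ge y_3$, we have $E\le y_1+y_2$. Adding the two inequalities (\ref{first}) to this gives $3E\le2\omega$. Hence $9s\delta<2\omega$, that is, $\delta<c_\ell\,\omega$.

\medskip
\textbf{Case 3: $r\ge4$.} By (\ref{first}), $4\lambda<E<\omega-\lambda$. Hence $\delta<\frac{\omega}{5s}<c_\ell\,\omega$. \qed

\subsection{Proofs of the main theorems}

\noindent{\it Proof of Theorems \ref{exact} and \ref{stab}.} Let $f(G)=\max\{\rho(G),\lceil(1+c_\ell)\omega(G)\rceil\}$. It suffices to show that $\chi(G)\le\lceil\chi_f(G)\rceil$ and $\chi(G)\le f(G)$. We use induction on $|V(G)|$. Both inequalities are clear for complete graphs.

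If $G$ has a clique cutset, then $\chi(G)=\chi(G')$ for some proper induced subgraph $G'$, and we are done because $\chi_f(G')\le\chi_f(G)$ and $f(G')\le f(G)$. If $G$ has a universal vertex $v$, then deleting $v$ lowers each of $\chi$, $\chi_f$ and $\omega$ by exactly one. It also lowers $f$ by at least one, since $v$ can be added to the clique $Z$ in the definition of $\rho$. So we are done again.

By Lemmas \ref{cook}, \ref{frame} and \ref{cycle}, we may now assume that $G$ is an $\ell$-frame. Lemma \ref{main}(1) shows that $G$ is $N$-colorable for $N=\lceil\chi_f(G)\rceil$. For $N=f(G)$, neither outcome of Lemma \ref{main}(2) is possible, so $G$ is $f(G)$-colorable. \qed

\begin{example}\label{ex}\rm
Take a triangle and one further vertex, the apex, and join the apex to the three vertices of the triangle by paths of length $n$ that meet only at the apex. Substitute cliques for the vertices, with sizes alternating between $t$ and $2t$ along each path and equal to $t$ on the triangle. The resulting graph $G$ is $\ell$-holed and has $\omega=3t$. Each hyperhole lies in the blow-up of one of the three holes, which has $(3n+1)t$ vertices, and no vertex is complete to a hyperhole. So $\rho(G)=\lceil(1+\frac1{3n})\omega\rceil$.

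If $n=2s+1$, then $G$ has $(9s+5)t$ vertices, and a stable set has at most $3s+1$ of them. If $n=2s$, give weight $2$ to the vertices of the apex clique and weight $1$ to all others. The total weight is $(9s+2)t$, and a stable set has weight at most $3s$. In both cases $\chi_f(G)\ge(1+c_\ell)\omega$. Since $c_\ell>\frac1{3n}$, for large $t$ we have
\[
\rho(G)<\chi(G)=\lceil(1+c_\ell)\omega\rceil .
\]
So $c_\ell$ cannot be lowered in Theorem \ref{stab}.
\end{example}

Wang and Wu \cite{ww} conjectured that Theorem \ref{ww} also holds for $\ell=5$. We do not settle this. Lemmas \ref{cycle} and \ref{main} hold for $\ell=5$ with the same proofs, with $c_5=\frac29$, so the conjecture is true for blow-ups of a $5$-cycle and for $5$-frames. What is missing is a replacement for Lemma \ref{cook}. We end with the analogue of Theorem \ref{exact} for this case.

\begin{conjecture}
Every $5$-holed graph $G$ satisfies $\chi(G)=\lceil\chi_f(G)\rceil$.
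\end{conjecture}

\end{document}
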